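# Low-temperature specific heat of the Coulomb glass: a linear law on the lattice and a slow downturn in the amorphous case

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove low-temperature bounds on the equilibrium specific heat coefficient $\gamma$ of the three-dimensional Coulomb glass, with all many-electron processes and the full $1/r$ interaction included. In an amorphous model with random site positions and random ionic charges, the average of $\gamma$ over the interval $(0,T)$ tends to zero with $T$, but $\gamma(T)\ge c/\ln^3(1/T)$. A downturn therefore exists, ends only at $T=0$, and is slower than any power. The law $\gamma_0\ln(T/T_0)$ fitted to a Ti-Si alloy cannot persist down to $T_0$ in this model. On a cubic lattice with Gaussian or other unbounded disorder, $\gamma$ stays above a positive constant, contrary to the logarithmic and power laws proposed earlier. The reason is the presence of four-electron rearrangements with no dipole or quadrupole moment.

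*Introduction.*

The thermodynamics of localized electrons with long-range repulsion is an old problem in the physics of disorder. Charged excitations are suppressed by the Coulomb gap [1], so heat must be stored in neutral ones, and predictions for these disagree. Independent electron-hole pairs give a constant $\gamma$. Baranovskii, Shklovskii and Efros argued that the dipole interaction depletes the pairs of energy $\Omega$ by a factor $\ln^{-1/2}(1/\Omega)$, with short pairs surviving best [2,3]. Efros later proposed $\gamma\propto T^{1/2}$ [4]. Simulations gave a specific heat close to $T^{1.8}$ [5]. Subsequent simulations found that many-electron processes are essential, and raised the question of whether a linear law returns at lower temperatures [6]. To our knowledge, none of these asymptotic laws has been proved or excluded.

The question also arises experimentally. Rogachev, Ikuta and Mizutani [7] found that in amorphous Ti$_{9.5}$Si$_{90.5}$, at 6 T and 0.4–1.5 K, $\gamma\approx\gamma_0\ln(T/T_0)$ with $T_0\approx0.2$ K. They named the Coulomb glass, the nonlinear $\sigma$ model and many-body localization (MBL) as possible explanations, and left the choice open.

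Here we determine what the first of these predicts as $T\to0$. We show that an amorphous Coulomb glass has a downturn, that the downturn is at most logarithmic in $1/T$, and that on a lattice $\gamma$ does not tend to zero at all. The work is analytical and contains no new data.

*Model.*

A cubic sample consists of $L^3$ unit cells centered at points $z\in\mathbb Z^3$. The Coulomb energy at unit distance and $k_B$ are set to one, and $\beta=1/T\ge1$. Let $\Phi$ be the potential of a unit charge spread over one cell, and write $\Phi h(y)=\sum_zh_z\Phi(y-z)$. Sites at positions $x_i$ have occupations $n_i=0,1$, and

$$H=\sum_i[\phi_i-\Phi K(x_i)]\,n_i+\frac12\sum_{i\ne j}\frac{n_in_j}{r_{ij}}. \tag{1}$$

The ionic charges $K_z$ lie in $[\kappa,1-\kappa]$ for some $\kappa>0$. The site energies $\phi_i$, measured from a fixed chemical potential, are independent. Their common density is continuous, everywhere positive, bounded by $\rho_0$, and has a finite fourth moment. A Gaussian of any width is allowed.

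In the *lattice model* there is one site at the center of each cell, and $K_z$ is constant. The usual form with point ions [1] differs by bounded shifts of the $\phi_i$, since $\Phi(y)-1/|y|=O(|y|^{-5})$. Such shifts do not affect the proof.

In the *amorphous model* each cell contains two sites at independent, uniformly distributed positions. The $K_z$ are independent, with a continuously differentiable density $\rho_K$ such that $\int\rho_K'^2/\rho_K<\infty$. Positions, charges and energies are mutually independent.

We write $\mu$, $\langle\cdot\rangle$ and Var for the Gibbs distribution, mean and variance, and $\mathbb E$ for the disorder average. Then $\gamma=\mathbb E\operatorname{Var}H/(L^3T^3)$, and the mean entropy per cell is $s(T)=\int_0^T\gamma\,dT'$. The positive constants $c$ and $C$ do not depend on $T$ or $L$. The size $L$ is always taken large after $T$ is fixed.

*Results and discussion.*

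**Theorem.** *There are $c,T_*>0$ such that the following hold for $T<T_*$ and $L\ge L_0(T)$.*

*(a) In the lattice model, $\gamma(T)\ge c$ and $s(T)\le\pi^2\rho_0T/3$.*

*(b) In the amorphous model, $\gamma(T)\ge c/\ln^3(1/T)$.*

*Moreover:*

*(c) In the amorphous model, $\lim_{T\to0}\limsup_{L\to\infty}s(T)/T=0$.*

Steps 1–3 give general estimates, steps 4–7 prove the lower bounds, and steps 8–10 prove (c).

**1. Averaging over a site energy.** We use a classical version of Wegner's argument [8]. With all other disorder fixed, $\langle n_i\rangle$ is a shifted Fermi function of $\phi_i$. Integrating over $\phi_i$ alone gives

$$\beta\,\mathbb E\operatorname{Var}n_i\le\rho_0,\qquad \mathbb ES_i\le\pi^2\rho_0T/3, \tag{2}$$

where $S_i$ is the entropy of $n_i$. The upper bound in (a) follows by subadditivity. We also have

$$\mu(\cdot)\le\mu(\cdot\,|\,n_i=0)+\mu(\cdot\,|\,n_i=1), \tag{3}$$

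and the right side does not depend on $\phi_i$.

Let $P_t$ be the Gibbs distribution with site energies shifted by $tv_j$. Put $X=\sum v_jn_j$, and let $X'$ be an independent thermal copy. Differentiating $P_t$ bounds the total variation distance:

$$\|P_0-P_1\|\le\frac\beta2\int_0^1\langle|X-X'|\rangle_t\,dt\le\beta\int_0^1\sum_j|v_j|\operatorname{Var}_tn_j\,dt. \tag{4}$$

**2. A bound on the potential.** Fix $\alpha\in(0,1/8]$, on which constants may depend. The *bulk* is the set of points farther than $\alpha L$ from the surface. Let $\Psi$ be the potential of a unit charge spread over a ball of fixed large radius $r_0$, and set

$$V(y)=\sum_in_i\Psi(y-x_i)-\Phi K(y).$$

Let $E_j=\partial H/\partial n_j$ be the one-electron energy. The energy gained by changing $n_j$ is $u_j=\max\{0,(2n_j-1)E_j\}$. Let $d_j$ be the sum of $1/r_{ij}$ over sites of other cells within distance $r_0$, and put $\Lambda_j=u_j+|\phi_j|+d_j$. We claim that for every configuration and every bulk point $y$,

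$$|V(y)|\le C+\max_j\,(\Lambda_j-c|y-x_j|^2). \tag{5}$$

The proof uses the quadratic barrier familiar from the obstacle problem [9]. A different maximum principle for Coulomb gases appears in Ref. [10].

The difference $1/r-\Psi$ is nonnegative and vanishes beyond $r_0$. Hence $V(x_j)\le\Lambda_j+C$ if $j$ is occupied, and $-V(x_j)\le\Lambda_j+C$ if the cell of $j$ is empty.

Define $\tilde V$ by spreading each electron over its cell instead. Summing dipole fields gives $|\tilde V(y')-V(y'')|\le CL$ for $|y'-y''|\le2$. The function $\tilde V$ vanishes at infinity, is subharmonic outside the occupied cells, and is superharmonic outside the empty ones. Thus $|V|\le\max_j\Lambda_j+CL$ everywhere.

Now maximize $V_\pm(y')=\pm V(y')-\kappa|y'-y|^2$ over $|y'-y|\le\alpha L/2$. If the maximum is farther than $\alpha L/4$ from $y$, the global bound gives (5) for that sign. Suppose it is closer.

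Where there is no electron within $r_0+1$, we have $\nabla^2V_+\ge4\pi\kappa-6\kappa>0$. Where all cells within $r_0+2$ are occupied, the smeared electron density is at least $1-C/r_0\ge1-\kappa/2$, so $\nabla^2V_-\ge2\pi\kappa-6\kappa>0$. The maximum therefore lies within $r_0+4$ of a site $j$ with $\pm V(x_j)\le\Lambda_j+C$. The function $\max V_\pm-V_\pm$ is nonnegative, has bounded Laplacian, and vanishes at the maximum. By Harnack's inequality it is at most $C$ at $x_j$. This proves (5).

Put $\xi_y=\max_j(|\phi_j|+d_j-c|y-x_j|^2/2)_+$. Two sites in different cells are within distance $r$ with probability $O(r^4)$. So $|\phi_j|+d_j$ has a bounded moment of order $15/4$, and summing over $j$ gives $\mathbb E\xi_y^2\le C$.

Pairing configurations that differ at $j$ gives $\langle e^{\beta u_j}\rangle\le2$. Hence $\exp[\beta\max_j(u_j-c|y-x_j|^2/2)_+]$ has Gibbs mean at most $C$. With Jensen's inequality we obtain, for any set $\mathcal A$ of configurations,

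$$\mathbb E\langle V(y)^2\rangle\le C,\qquad\big\langle|V(y)|\,\big|\,\mathcal A\big\rangle\le C+\xi_y-T\ln\mu(\mathcal A). \tag{6}$$

In particular, $\mathbb E\langle|E_j|\rangle\le C$ in the bulk.

We also need the case of a *frozen pair*: the two sites of one cell have fixed positions within $1/4$ of its center and carry fixed charges in $[0,1]$. Omit these charges from $V$, give that cell zero net charge in $\tilde V$, and let $j$ run over the other sites. The proof of (6) is unchanged, because one missing cell lowers the smeared density by only $O(r_0^{-3})$.

**3. Screening.** Consider the amorphous model, with or without a frozen pair. For cell charges $h$ supported in the bulk, let $X_h=\sum_j\Phi h(x_j)n_j$. Then

$$\beta\,\mathbb E\operatorname{Var}X_h\le\int h\,\Phi h+C\|h\|_1\|h\|_2. \tag{7}$$

This is a one-sided, disorder-averaged form of the Stillinger–Lovett rule [11].

To prove it, set $Y=X_h-\int h\,\Phi K=\int hV+O(\|h\|_1)$. By (6), $\mathbb E\langle Y\rangle^2\le C\|h\|_1^2$. The derivative of $\langle Y\rangle$ along $K\to K+th$ is $\beta\operatorname{Var}X_h-\int h\,\Phi h$. Integration by parts shows that its disorder average is $-\mathbb E[\langle Y\rangle\sum_zh_z(\rho_K'/\rho_K)(K_z)]$. The terms of the sum are independent and centered, so the Cauchy–Schwarz inequality gives (7).

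No nonzero quadratic polynomial vanishes on $\{-1,0,1\}^3$. We can therefore match the moments of degree at most two of any charges in one cell by cell charges $h$ in the surrounding $3\times3\times3$ block. The residual potential $v$ decays as $r^{-4}$, and (2) gives $\beta\,\mathbb E\operatorname{Var}\sum v_jn_j\le\rho_0\,\mathbb E\|v\|_1^2$. Applying this and (7) to a unit charge at $y$ yields

$$\beta\,\mathbb E\operatorname{Var}V(y)\le C. \tag{8}$$

**4. Tunable clusters.** Independent two-level systems with a flat density of states give a linear specific heat [12]. We must show that enough of them survive the interaction with the rest of the sample.

For an occupation pattern $q$ on a set $D$ of sites, let $W(q)=-T\ln\mu(n_D=q)$. Let $P_q$ be the conditional distribution of the other sites. Changing the energies $\phi_D$ adds an affine function to $W$ and leaves $P_q$ unchanged. If $q+\sigma$ is also a pattern on $D$, Jensen's inequality gives

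$$W(q+\sigma)-W(q)\le\Omega(\sigma|q):=\big\langle H(n+\sigma)-H(n)\,\big|\,q\big\rangle. \tag{9}$$

A *cluster* $b$ is a set of sites with signs $\sigma_b=\pm1$ of zero sum. Set $\tau_b(n)=\pm1$ if $n\pm\sigma_b$ is a configuration, and $\tau_b=0$ otherwise. Its reduced flip energy is $\zeta_b=\beta[H(n+\tau_b\sigma_b)-H(n)]$.

Call $b$ *tunable* if, for some $D\supset b$, the following has probability at least $1/2$ over the disorder other than $\phi_D$ and the positions in $b$. There exist patterns $A$ and $B=A+\sigma_b$ on $D$, and energies $\phi^*\in[-M,M]^D$, such that

(i) at $\phi_D=\phi^*$, $W(A)=W(B)\le W(q)-\eta$ for all other $q$;

(ii) $\|P_A-P_B\|\le1/2$.

Here $M$, $\eta>0$ and $|D|$ must be independent of $T$ and $L$. For a tunable cluster, small $T$, and any $w\ge0$ supported in $[-1,1]$,

$$\mathbb E\langle\tau_b^2\,w(\zeta_b)\rangle\ge cT\int w. \tag{10}$$

Indeed, by (ii) the set where $P_A>4P_B$ has $P_A$-probability at most $2/3$. The set where $P_A<P_B/12$ has $P_A$-probability at most $1/12$. So $|\ln(P_A/P_B)|\le3$ with $P_A$-probability at least $1/4$.

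When $n_D=A$ we have $\zeta_b=t+\ln(P_A/P_B)$, where $t=\beta\sigma_b\cdot(\phi-\phi^*)$. Restrict $\phi_D$ to the cube $|\phi_i-\phi_i^*|\le\eta/|D|$ and to $|t|\le4$. There (i) gives $\mu(A)\ge(2^{|D|}+e^4)^{-1}$, and $t$ has density at least $cT$. Integrating over $t$ proves (10).

**5. Lattice cubes are tunable.** Let $b$ be the eight vertices of a unit cube in the bulk, with one vertex taken as the origin and with alternating signs. Its potential is a third difference of $1/r$, so it decays as $r^{-4}$. The difficulty lies in (i), because other patterns of the cube carry charge and can gain energy by polarizing distant sites.

Choose a set $I$ of $m$ auxiliary sites, with $m$ a large multiple of four. Space them so widely that their interactions with each other and with $b$ total at most one. Let $D$ consist of the sites within distance $R$ of the origin, where $R$ is much larger than $r_0$ and the diameter of $I\cup b$. Assume $T|D|\le1$.

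Draw a pattern $q^0$ on $D$ from $\mu$, and include this draw in $\mathbb E$. Let $\mathcal F$ be the patterns that agree with $q^0$ outside $I\cup b$. By (9) and (6), every $q\in\mathcal F$ satisfies

$$0\le W(q)\le\Theta:=W(q^0)+\sum_{i\in I\cup b}\big\langle|E_i|\,\big|\,q^0\big\rangle+C,\qquad\mathbb E\Theta\le Cm. \tag{11}$$

Let $G(q)$ be the free energy of the outside sites in the potential of the charges $q$. It is concave in real $q$. Its gradient is $U_q(x_i)$, where $U_q$ is the mean potential of the outside electrons.

For $q\in\mathcal F$, the function $U_q-U_{q^0}$ is harmonic in $|y|<R/2$. By (6) it is bounded there by $2\xi_y+2\Theta+Cm$. The interior gradient estimate shows that on $I\cup b$ it equals a constant $\lambda_q$ to within $\varepsilon/(m+8)$. Here $\varepsilon$ is common to all $q\in\mathcal F$, and $\mathbb E\varepsilon\le C_m/R$.

Put $\tilde G(q)=G(q)-\sum U_{q^0}(x_i)q_i$, and let $|q|$ count the electrons on $I\cup b$. Concavity gives

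$$\tilde G(q')\le\tilde G(q)+\lambda_q(|q'|-|q|)+\varepsilon\qquad(q,q'\in\mathcal F).$$

The concave function $g(t)=\min_{q\in\mathcal F}[\tilde G(q)+\lambda_q(t-|q|)]$ therefore satisfies $0\le\tilde G(q)-g(|q|)\le\varepsilon$. Thus on $\mathcal F$,

$$W(q)=g(|q|)+\frac12\sum_{i\ne j\in I\cup b}\frac{q_iq_j}{r_{ij}}+\text{affine}+O(\varepsilon). \tag{12}$$

Compare the four patterns in which $b$ is empty and each half of $I$ is either full or empty. With $g''$ denoting the second difference, (11) and (12) give

$$\sum_{k=1}^{m-1}\min(k,m-k)\,|g''(k)|=2g(m/2)-g(0)-g(m)\le2\Theta+1+2\varepsilon.$$

Hence, for some $k\le m$, $g$ is affine on $\{k,\dots,k+8\}$ to within $C(\Theta+1+\varepsilon)/m^2$. Occupy exactly the first $k$ sites of $I$, and vary only the cube. After a change of $\phi_b$ that cancels the linear terms,

$$W=\text{const}+\frac12\sum_{i\ne j\in b}\frac{(q_i-\frac12)(q_j-\frac12)}{r_{ij}},$$

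up to a uniform error of mean at most $C/m+C_m/R$.

The matrix $1/r_{ij}$ on the cube has eigenvalues $\pm3+3/\sqrt2\pm1/\sqrt3$ and $\pm1-1/\sqrt2\mp1/\sqrt3$. The lowest is $-3+3/\sqrt2-1/\sqrt3$. It is simple, with eigenvector $\sigma_b$. All vectors $q-\frac12$ have the same length, so the two alternating patterns $A$ and $B$ lie below all others by some $2\eta>0$. If the error is below $\eta/4$, a small shift of one site energy makes $W(A)=W(B)$ and leaves a gap $\eta$.

We then pin $D\setminus b$ by shifting its site energies in favor of the chosen pattern. The argument for (11) bounds $W$ on all patterns of $D$ by a variable of mean at most $C_R$. All required energies are therefore at most $M$ in size, with probability close to one for large $M$.

For (ii), apply (4) with $v_j=O(|x_j|^{-4})$ and sum over the $m+1$ possible values of $k$. In the term for site $j$, use (3) to remove the dependence of $\mu(q^0)$ on $\phi_j$, and then use (2). This gives

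$$\mathbb E\|P_A-P_B\|\le2\rho_0(m+1)\sum_{j\notin D}|v_j|\le Cm/R.$$

Choose $m$, then $R$, then $M$ large. Markov's inequality shows that the cube is tunable.

**6. Close pairs are tunable.** In the amorphous model put $\delta=c_1/\ln\beta$, with $c_1$ small. Let $b$ be a cell whose two sites lie within $1/4$ of its center and within $\delta$ of each other. A cell has this property with probability at least $c\delta^3$. Fix these two positions, take the cell as the origin, and set $D=b$ and $\sigma_b=(-1,1)$.

Write $W(q)=\phi\cdot q+G(q)+q_1q_2/r_{12}+\text{const}$. For a frozen pair, $\partial G/\partial q_i=\langle V(x_i)\rangle+O(1)$. By (6), the four values of $G$ differ by at most $C$ with probability at least $3/4$. Bounded energies $\phi^*$ then give $W(10)=W(01)=W(00)-1$, while $W(11)-W(10)\ge1/\delta-C$. This proves (i) for small $T$.

For (ii), use the first inequality in (4), with frozen charges $(1-t,t)$. The dipole potential is not summable, so we split it by scale. First match its moments as in step 3, using cell charges $h=O(\delta)$ of zero sum. The residual potential is $O(\delta(1+r)^{-4})$ and contributes at most $C\delta$.

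Let $\psi$ be the decaying solution of $-\Delta\psi=4\pi h$, where $\Delta$ is the lattice Laplacian. The lattice Green function equals $1/(4\pi|z|)+O(|z|^{-3})$ [13]. Thus $\psi=O(\delta|z|^{-2})$, and its first differences are $O(\delta|z|^{-3})$.

Take a smooth cutoff $\theta$ that equals one in the unit ball and zero beyond radius two. Choose $N$ with $\beta^{1/3}\le2^N<2\beta^{1/3}$. Put $\theta_1=0$, $\theta_k(z)=\theta(z/2^k)$ for $2\le k\le N$, and $\theta_{N+1}=1$. Then $h=\sum_{k=2}^{N+1}h_k$, where

$$h_k=-\frac1{4\pi}\Delta[(\theta_k-\theta_{k-1})\psi].$$

With $R=2^k$, the charges $h_k$ are $O(\delta R^{-4})$ and are supported within distance $3R$. By (7),

$$\mathbb E\operatorname{Var}X_{h_k}\le CT\delta^2R^{-3}. \tag{13}$$

For $k\le N$, summation by parts and $\Delta\Phi=O(r^{-5})$ give $|\Phi h_k|\le C\delta R\,r^{-5}$ at $r>4R$. By (2), two thermal copies differ somewhere within $4R$ with mean probability at most $CTR^3$. Use the Cauchy–Schwarz inequality on that event, and (2) on its complement:

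$$\beta\,\mathbb E\langle|X_{h_k}-X_{h_k}'|\rangle\le C\beta\,(T\delta^2R^{-3})^{1/2}(TR^3)^{1/2}+C\delta\le C\delta.$$

For $k=N+1$, (13) alone gives the bound $C\delta(\beta/R^3)^{1/2}\le C\delta$. Altogether $\mathbb E\|P_A-P_B\|\le C\delta\ln\beta\le1/8$ for small $c_1$. So (ii) holds with probability at least $3/4$, and the pair is tunable.

**7. From clusters to the specific heat.** In the central half of the sample, take $\mathcal N\ge cL^3$ disjoint cubes, or all $\mathcal N$ close pairs. In the second case $\mathbb E\mathcal N\ge c\delta^3L^3$. Fix a smooth, even, nonzero $w\ge0$ supported in $[-1,1]$, and define

$$\omega(\zeta)=-\frac{\zeta w(\zeta)}{1+e^\zeta},\qquad f_b=\tau_b^2\,\omega(\zeta_b),\qquad F=\sum_bf_b.$$

The product $\mu f_b$ changes sign when $b$ is flipped. For any observable $O$, with value $O^b$ after the flip, it follows that

$$\langle f_bO\rangle=\tfrac12\langle f_b(O-O^b)\rangle. \tag{14}$$

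Taking $O=1$ gives $\langle F\rangle=0$. Taking $O=\beta H$ and using (10) gives $\mathbb E\langle F\beta H\rangle\ge cT\,\mathbb E\mathcal N$. We show next that

$$\mathbb E\langle F^2\rangle\le CT\,\mathbb E\mathcal N. \tag{15}$$

The Cauchy–Schwarz inequality then yields $\mathbb E\operatorname{Var}(\beta H)\ge cT\,\mathbb E\mathcal N$, which is the lower bound in both (a) and (b).

To prove (15), fix all positions. Apply (3) at one site of each cluster and integrate over its energy. For functions $w_1,w_2\ge0$ and $b\ne b'$,

$$\begin{aligned}\mathbb E\langle\tau_b^2w_1(\zeta_b)\rangle&\le CT\|w_1\|_1,\\ \mathbb E\langle\tau_b^2\tau_{b'}^2w_1(\zeta_b)w_2(\zeta_{b'})\rangle&\le CT^2\|w_1\|_1\|w_2\|_1.\end{aligned} \tag{16}$$

The diagonal terms of (15) are therefore at most $CT$ each.

Let $J_{bb'}$ be the Coulomb interaction of $\sigma_b$ and $\sigma_{b'}$. Flipping $b$ shifts $\zeta_{b'}$ by $\beta\tau_b\tau_{b'}J_{bb'}$. Since $\|\omega(\cdot+t)-\omega\|_1\le C|t|$, (14) and (16) give $|\mathbb E\langle f_bf_{b'}\rangle|\le CT|J_{bb'}|$. For cubes $J_{bb'}=O(r^{-7})$, and (15) follows.

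For pairs, put $R=\beta^{1/3}$ and split $J=J^s+J^l$, where $J^l$ comes from the kernel $\operatorname{erf}(r/R)/r$. Then $|J^s|\le C\delta^2r^{-3}e^{-r^2/2R^2}$ and $|J^l|\le C\delta^2(r+R)^{-3}$. Consequently

$$\sum_{b'\ne b}|J^s_{bb'}|\le C\delta^2\ln\beta\le C,\qquad\sum_{b'}(J^l_{bb'})^2\le CT.$$

In (14) with $O=f_{b'}$, keep the term linear in $J^l$. The remainder of the expansion of $\omega$ has $L^1$ norm at most $C[\beta|J^s|+(\beta J^l)^2]$. By (16) it contributes at most $CT$ per cluster. The linear terms sum to

$$-\frac\beta2\,\mathbb E\Big\langle\sum_{b\ne b'}a_bJ^l_{bb'}a'_{b'}\Big\rangle,\qquad a_b=\tau_b\omega(\zeta_b),\quad a'_b=\tau_b\omega'(\zeta_b).$$

Including $b=b'$ costs at most $CT$ per cluster. The matrix $J^l$ is positive semidefinite, so it suffices to bound $aJ^la$ and $a'J^la'$.

The charge $\sum a_b\sigma_b$ is the divergence of a polarization carried by the segments that join the pairs. In Fourier space the divergence supplies a factor of at most $k^2$, which cancels the denominator of the kernel $4\pi k^{-2}e^{-k^2R^2/4}$. Hence

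$$aJ^la\le C\delta^2R^{-3}\sum_{b,b'}|a_b||a_{b'}|\,e^{-r_{bb'}^2/2R^2}.$$

By (16) the mean of this expression is at most $CT^2\mathcal N$, and the same holds for $a'$. This proves (15), and with it (a) and (b).

**8. Entropy and the size of excitations.** We turn to (c). Divide the sample into boxes $D$ of $\ell^3$ cells. By (2), boxes not inside the bulk contribute at most $C\alpha T$ to $s$, with $C$ independent of $\alpha$. Since $\alpha$ is arbitrary, it suffices to treat bulk boxes. We let $T\to0$ and then $\ell\to\infty$. All estimates are uniform in large $L$ and in the choice of box.

For $i\in D$, let $A_i$ and $B_i$ minimize $W$ among the patterns with $q_i=0$ and $q_i=1$. Their difference $\sigma_i=B_i-A_i$ is an analogue of the critical droplet of spin-glass theory [14]. Let $|\sigma_i|$ be the number of sites it changes, and define $\phi_i^*$ by $W(B_i)-W(A_i)=\phi_i-\phi_i^*$. None of these objects depends on $\phi_i$. Let $A$ denote the overall minimizer of $W$.

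Three distinct patterns are affinely independent. The probability that three lie within $T^{3/4}$ of $\min W$ is therefore at most $C_\ell T^{3/2}$. Otherwise the distribution of $n_D$ is exponentially close to a two-point one. Its entropy $S_D$ then equals $S_i+o(T)$ at each site where the two patterns differ, and at those sites $\sigma_i$ is their difference. So (2) gives

$$\mathbb ES_D\le\frac{\pi^2\rho_0T}3\sum_{i\in D}\mathbb E\frac1{|\sigma_i|}+o(T). \tag{17}$$

By the *density* of a property we mean its probability averaged over $i\in D$. It remains to show that, for each fixed $k$, the density of sites with $|\sigma_i|\le k$ tends to zero.

Put $Z_i(y)=\langle V(y)|B_i\rangle-\langle V(y)|A_i\rangle$. Call $i$ *regular* if

$$|\sigma_i|\le k,\qquad|\phi_i^*|\le M,\qquad\int_DZ_i^2\le M'.$$

The last two conditions discard an arbitrarily small density if $M$ and $M'$ are large, independently of $\ell$. For $M$, (9) gives $|\phi_i-\phi_i^*|\le|\langle E_i|A\rangle|$. This has bounded mean by (6), since $W(A)\le T|D|\ln2$.

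For $M'$, a given pair of patterns equals $\{A_i,B_i\}$ for at most $|\sigma_i|$ sites. Hence

$$\operatorname{Var}V(y)\ge\sum_i\mu(A_i)\mu(B_i)Z_i(y)^2/|\sigma_i|.$$

With probability tending to one, $\mu(A_i|n_i=0)$ and $\mu(B_i|n_i=1)$ both exceed $1/2$. If also $|\phi_i^*|\le M$, the $\phi_i$-average of $\mu(A_i)\mu(B_i)$ is at least $c_MT$. Integrating (8) over $D$ and applying Markov's inequality gives the required $M'$.

We prove the following claim in steps 9 and 10.

*For all $r$ and $\nu>0$ there is $R>r$ with this property. For large $\ell$ and small $T$, the regular sites $i$ for which $\sigma_i$ has no site at distance in $(r,R]$ from $x_i$ have density less than $3\nu$.*

Apply the claim $k$ times, using each $R$ as the next $r$. One of the $k$ shells must miss $\sigma_i$, so the regular sites have density below $3k\nu$. Since $\nu$ is arbitrary, the claim and (17) imply (c).

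**9. An isolated part is a soft dipole.** Suppose the claim fails for some $r$ and $\nu$ and every $R$. From now on constants may depend on $r,\nu,M,M'$, but not on $R$ or $\ell$. Discard the sites within $R$ of the boundary of $D$, whose density is below $\nu$ for large $\ell$.

For a remaining site of the kind described in the claim, let $\sigma$ be the part of $\sigma_i$ within distance $r$, and let $Q$ be its charge. Within distance $R/2$ of $x_i$,

$$Z_i=\sum_j\sigma_j\Psi(\cdot-x_j)+U,$$

where $U$ is harmonic. The spherical mean of $Z_i$ at radius $t\in(R/4,R/2)$ is $Q/t+U(x_i)$. Therefore $M'\ge cQ^2R$, which forces $Q=0$ for large $R$.

The first term of $Z_i$ then has bounded $L^2$ norm, and so does $U$ on the ball. The interior estimate gives $|\nabla U|\le CR^{-5/2}$ within distance $r$ of $x_i$.

At $\phi_i=\phi_i^*$ both $A_i$ and $B_i$ minimize $W$. By (9), $\Omega(\sigma|A_i)$ and $\Omega(-\sigma|B_i)$ are both nonnegative. Expanding (1) shows that their sum is $-\sum\sigma_jU(x_j)$. Since $\sigma$ is neutral,

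$$\Omega(\sigma|A_i)\le CR^{-5/2}\quad\text{at }\phi_i=\phi_i^*. \tag{18}$$

The positions are continuously distributed, so almost surely no nonzero neutral $\sigma$ has zero dipole moment $p$. Discarding a further density $\nu$, we may assume $|p|\ge p_0$ for a constant $p_0\in(0,1]$. Cover all directions by finitely many cones of half-angle $0.1$. One of them, with axis $\mathbf e$, contains $p$ for a density at least $c$ of the remaining sites.

**10. Soft dipoles exclude each other.** The exclusion mechanism is that of Ref. [2]. We replace its self-consistent treatment by a counting argument that allows for correlations between the dipoles.

Call $i$ *$\lambda$-soft* if $|\phi_i|\le M+1$ and $A$ admits a neutral rearrangement $\sigma$ with these properties:

- it fills $i$ and lies within distance $r$ of $x_i$;
- its dipole moment lies in the chosen cone and has length at least $p_0$;
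- $\Omega(\sigma|A)\le p_0^2/(3\lambda^3)$.

Call two sites *aligned* if their separation is at least $\lambda_0$ and makes an angle at most $0.1$ with $\pm\mathbf e$. Here $\lambda_0>2r$ is a large constant. For $\lambda_0\le\lambda\le cR^{5/6}$ we have three facts.

(A) The density of $\lambda$-soft sites is at least $c\lambda^{-3}$. By (18), each site retained in step 9 is $\lambda$-soft when $0<\phi_i-\phi_i^*<p_0^2/(6\lambda^3)$.

(B) If an event $\mathcal E$ depends on $\phi_i$ only through $A$, then $\Pr(i\text{ is }\lambda\text{-soft},\ \mathcal E)\le C\lambda^{-3}\Pr(\mathcal E)$. To see this, fix all other disorder. Softness requires $A=A_i$, and $\Omega\ge0$ confines $\phi_i$ to at most $C$ intervals of length $\lambda^{-3}$. If the joint event is possible at all, then $\mathcal E$ holds for every $\phi_i>M+1$, which has probability at least $c$. Similarly, two sites more than $r$ apart are both $\lambda$-soft with probability at most $C\lambda^{-6}$, since $A$ takes at most four values as their two energies vary.

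(C) Two aligned $\lambda$-soft sites cannot be at distance $d\le\lambda$. Their rearrangements would interact with energy at most

$$|p||p'|(1-3\cos^20.2)\,d^{-3}+Cd^{-4}\le-p_0^2d^{-3}.$$

This gives $\Omega(\sigma+\sigma'|A)<0$, contradicting (9).

Put $\lambda_j=\lambda_0a^{-j}$, with $a$ small. Let $\mathcal U_j$ be the set of sites that have no aligned $\lambda_l$-soft site within distance $\lambda_l$, for any $1\le l\le j$. Fix $j$ and write $\lambda=\lambda_{j+1}$. By (C), every $\lambda$-soft site belongs to $\mathcal U_j$.

Call $i\in\mathcal U_j$ *sparse* if fewer than $(a\lambda)^3$ sites of $\mathcal U_j$ are aligned with it at distances between $2a\lambda$ and $\lambda$. Tile space by prisms parallel to $\mathbf e$, of length $\lambda/2$ and cross-section $a\lambda\times a\lambda$. Two sites of one prism are aligned if their axial distance exceeds $20a\lambda$. A prism containing a sparse site thus holds at most $C(a\lambda)^3$ sites of $\mathcal U_j$. So sparse sites have density at most $Ca$.

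Sparseness of $i$ involves the softness only of sites at distance at least $\lambda_0$ from it, so (B) applies. Together with (A), this shows that for a small constant $a$ the $\lambda$-soft sites that are not sparse have density at least $c\lambda^{-3}$.

Let $N_i$ count the $\lambda$-soft sites aligned with $i$ within distance $\lambda$. Counting pairs, the mean of $N_i\mathbf 1(i\in\mathcal U_j)$ over sites and disorder is at least $ca^3$. By (B), the mean of $N_i^2$ is at most $C$. The Cauchy–Schwarz inequality shows that $\mathcal U_j\setminus\mathcal U_{j+1}$ has density at least $ca^6$.

These sets are disjoint, and the number of admissible $j$ grows without bound with $R$. This contradiction proves the claim and completes the proof of the theorem. ∎

We now compare the theorem with earlier predictions and with the experiment.

(1) On the lattice, part (a) excludes $\gamma\propto\ln^{-1/2}(1/T)$ and every superlinear specific heat as asymptotic laws. For our class of disorder it answers the question of Ref. [6]: linear behavior does return, in the sense of the two bounds in (a). The pair approximation misses rearrangements whose low multipole moments cancel exactly. The lattice models of Refs. [3,4,6] use a box distribution of site energies, which our proof does not cover.

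(2) With continuously distributed positions these cancellations have probability zero. Part (c) then confirms the qualitative prediction of Ref. [2] with all many-electron processes included, while part (b) excludes the $T^{1/2}$ law of Ref. [4]. Steps 8–10 also show that the number of sites in $\sigma_i$ typically diverges as $T\to0$. This supports the many-electron picture advocated in Refs. [6,7].

(3) In the Ti-Si experiment the Zeeman splitting is about 8 K, so a spinless model is reasonable below 1.5 K. A falling $\gamma$ is consistent with an amorphous Coulomb glass. A $\gamma$ that vanishes below a finite $T_0$ is inconsistent with equilibrium in either model, whether or not the model has a glass transition.

*Outlook*

The three explanations considered in Ref. [7] can now be told apart by their limiting behavior. The amorphous Coulomb glass studied here gives a decrease slower than any power of $T$. The spin-orbit class of the nonlinear $\sigma$ model gives $\gamma\propto T^{1/2}$ [7,15]. A measured coefficient that vanishes below 0.2 K would require a loss of equilibrium, as in MBL, or physics absent from Eq. (1).

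Several questions remain. The model neglects quantum hopping, which matters near the metal-insulator transition. We have not estimated $c$ or $T_*$, so the theorem does not say whether the existing data lie in the asymptotic range. Part (c) gives no rate, and the exponent 3 in part (b) need not be optimal. Calorimetry below 0.2 K on more insulating alloys, performed at several measuring times, would be the most direct test of the slow downturn.
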